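\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\title{A short proof that symmetric powers commute with \'etale realisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\begin{abstract}
We give a short proof of Tripathy's theorem that \'etale realisation commutes, up to weak equivalence, with symmetric powers of a proper algebraic space over a separably closed field. A single simplicial object built from Cartesian powers resolves both sides, because an effective zero-cycle has a unique reduced expression. No completion is taken, and the hypothesis of normality turns out to be unnecessary.
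\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A point of the symmetric power $\Sym^n X$ is an effective zero-cycle of degree $n$, whether $X$ is a set, a topological space or an algebraic space. The \'etale realisation of Artin and Mazur turns an algebraic space into a pro-system of homotopy types, and one expects it to respect this construction. Tripathy proved in~\cite{Tri} that it does when $X$ is proper, normal and geometrically connected. We give a short proof, which uses only the first of these hypotheses:

\begin{thm}\label{main}
Let $X$ be a proper algebraic space over a separably closed field $k$, and let $n\ge 1$. Then the natural map $\theta:\Sym^n(X_{et})\to(\Sym^n X)_{et}$ is a weak equivalence.
\end{thm}

Neither side is completed or localised, so the statement includes the information at the characteristic of $k$. The compatibility with stabilisation, which is Theorem 2 of~\cite{Tri}, comes out of the same construction:

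\begin{thm}\label{stab}
For $X$ as above and $x\in X(k)$, let $\alpha_n$ denote addition of $x$ to a cycle. Then the following square commutes up to homotopy:
\[
\xymatrix{
\Sym^n(X_{et})\ar[r]^{\theta}\ar[d]_{\alpha_n} & (\Sym^n X)_{et}\ar[d]^{(\alpha_n)_{et}}\\
\Sym^{n+1}(X_{et})\ar[r]^{\theta} & (\Sym^{n+1}X)_{et}.}
\]
\end{thm}

The idea is as follows. The ways of writing a given cycle as $\sum w_ix_i$ form a category, whose morphisms collect like terms. This category has a terminal object, so it is contractible. Letting the cycle vary, we obtain a simplicial object $B_\bullet X$ over $\Sym^nX$ which has contractible fibres and whose terms are finite disjoint unions of powers of $X$. Writing $|\cdot|$ for homotopy colimit, we then have weak equivalences
\[
(\Sym^nX)_{et}\longleftarrow |(B_\bullet X)_{et}|\longrightarrow |B_\bullet(X_{et})|\longrightarrow \Sym^n(X_{et}).
\]
The left arrow is checked on stalks and the right arrow on simplices. The middle arrow is the K\"unneth formula for ordinary products, which we deduce from its classical forms.

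We now compare this with earlier work. The proof in~\cite{Tri} first determines $\pi_1\Sym^nX$ by a study of finite covers. It then appeals to Deligne's symmetric K\"unneth theorem, XVII.5.5.21 of~\cite{SGA4}, which rests on derived symmetric powers and a reduction to characteristic zero. We never compute the fundamental group or the cohomology of a symmetric power.

The closest argument to ours is that of Hoyois in~\cite{HoySym}, and the strategy of writing $\Sym^n$ as a homotopy colimit of Cartesian powers and then applying a K\"unneth formula is his. He treats quasi-projective schemes after $\mathbb Z/\ell$-localisation, for $\ell$ invertible in $k$. His colimit is indexed by the orbit category of $S_n$, as in~\cite{DF}, and is formed in sheaves for Voevodsky's qfh topology, which must then be compared with the \'etale topology. Haine, Holzschuh and Wolf~\cite{HHW} use nonabelian proper base change to prove arc-descent and K\"unneth formulas for profinite \'etale homotopy types, building on Chough~\cite{Chough} and Haine~\cite{Haine}. Their Remark 4.29 records the consequence for symmetric powers of proper schemes.

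Our simplification is to use that every term of $B_\bullet X$ is \emph{finite} over $\Sym^nX$. The colimit formula then becomes a stalk computation on the small \'etale site, valid for arbitrary truncated coefficients. This removes the auxiliary topologies and their comparison theorems, nonabelian base change, and the completions. The tools themselves are familiar. Lemma~\ref{descent} is a nonabelian version of the easiest case of cohomological descent from V$^{\mathrm{bis}}$ of~\cite{SGA4}; see~\cite{Cond} for related results on integral descent. Diagrams of powers indexed by finite sets and surjections are standard in the theory of the Ran space.

As for the hypotheses, properness is used only for the K\"unneth formula, and it cannot be dropped, as the example of $\mathbb A^1$ in~\cite{Tri} shows. That paper leaves open whether normality is needed. Theorem~\ref{main} shows that it is not.

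Section~\ref{defs} fixes our language. Section~\ref{top} constructs $B_\bullet$ and treats the topological side, and section~\ref{alg} treats the algebraic side. Section~\ref{kun} deals with products, and section~\ref{end} assembles the proof. An appendix removes the Postnikov tower from the target of $\theta$, and in doing so shows that $\theta$ is even an isomorphism of pro-homotopy types.

\section{Definitions and the meaning of the main statement}\label{defs}

All algebraic spaces are noetherian, products of $k$-spaces are taken over $k$, and geometric points have values in algebraically closed fields. For $X$ separated and of finite type over $k$, the coarse quotient $\Sym^nX=X^n/S_n$ exists and is again separated and of finite type. The map $X^n\to\Sym^nX$ is finite, and
\begin{equation}\label{points}
(\Sym^nX)(\Omega)=X(\Omega)^n/S_n
\end{equation}
for every algebraically closed field $\Omega\supset k$. See sections 4 and 5 of~\cite{Rydh}, in particular Corollary 5.4.

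We work in the $\infty$-category of pro-spaces, so that limits and colimits of spaces are homotopy limits and colimits. A pro-space $T$ can be represented by a cofiltered diagram $\{T_\alpha\}$ of simplicial sets, and $\Map(T,K)=\colim_\alpha\Map(T_\alpha,K)$ for any space $K$. Finite products and coproducts are formed levelwise. As in~\cite{Tri}, we put $\Sym^nT=\{T_\alpha^n/S_n\}$, using strict quotients.

A space is \emph{$d$-truncated} if its homotopy groups vanish above degree $d$, and \emph{truncated} if this holds for some $d$. Let $T^\natural=\{\tau_{\le d}T_\alpha\}_{d,\alpha}$ be the Postnikov tower of $T$. A map is a \emph{weak equivalence} if it induces an equivalence on Postnikov towers, or equivalently on $\Map(-,K)$ for every truncated $K$. For pointed connected pro-spaces, this is the notion from Definition 4.2 of~\cite{AM} that is used in~\cite{Tri}; see~\cite{Isaksen} and section 3 of~\cite{HoySym}.

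The \'etale realisation $Z\mapsto Z_{et}$ is a functor from algebraic spaces to pro-spaces with the following defining property: for any space $K$, the presheaf
\[
V\longmapsto\Map(V_{et},K)
\]
on the small \'etale site of $Z$ is the constant hypercomplete sheaf $K_Z$. By section 5 of~\cite{HoyGal}, its underlying pro-homotopy type is the one that Artin and Mazur construct from hypercovers. The functor preserves finite coproducts and takes the spectrum of a separably closed field to a point.

The map $\theta$ is not spelled out in~\cite{Tri}. It should be induced by the quotient map $X^n\to\Sym^nX$, compatibly with the restrictions of that map to all the diagonals. In section~\ref{end} we make this requirement precise and show that it determines a unique map $\Sym^n(X_{et})\to(\Sym^nX)_{et}^\natural$. Passing to the Postnikov tower makes no difference to weak equivalences, and the appendix shows that the map lifts uniquely to $(\Sym^nX)_{et}$ itself.

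Finally, call an augmented simplicial pro-space $T_\bullet\to T$ a \emph{resolution} if
\[
\Map(T,K)\longrightarrow\Tot\Map(T_\bullet,K)
\]
is an equivalence for every truncated $K$. For cosimplicial $d$-truncated spaces, $\Tot$ agrees with the finite limit $\Tot_{d+1}$. Hence, for each fixed $d$,
\begin{equation}\label{tot}
\text{$\Tot$ commutes with filtered colimits of cosimplicial $d$-truncated spaces.}
\end{equation}

\begin{lemma}\label{formal}
\leavevmode
\begin{enumerate}
\item[(i)] If a map of resolutions $(T_\bullet\to T)\to(T'_\bullet\to T')$ is a weak equivalence in each simplicial degree, then $T\to T'$ is a weak equivalence.
\item[(ii)] A cofiltered system of colimit diagrams of spaces $T_{\alpha,\bullet}\to T_\alpha$ defines a resolution.
\item[(iii)] For any pro-space $P$, the functor $-\times P$ preserves weak equivalences and resolutions.
\end{enumerate}
\end{lemma}

\begin{proof}
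Part (i) follows from the definitions, and (ii) from~\eqref{tot}. For (iii), which is also in section 1 of~\cite{Haine}, write $P=\{P_\beta\}$. Then
\[
\Map(T\times P,K)=\colim_\beta\Map\bigl(T,\Map(P_\beta,K)\bigr).
\]
If $K$ is $d$-truncated, so is every $\Map(P_\beta,K)$. This gives the claim for weak equivalences and, by~\eqref{tot}, for resolutions.
\end{proof}

\section{The resolution in the topological category}\label{top}

Let $W_n$ be the following finite category. Its objects are the tuples $w=(w_1,\dots,w_r)$ of positive integers with sum $n$. A morphism from $w$ to $w'=(w'_1,\dots,w'_{r'})$ is a map $u:\{1,\dots,r\}\to\{1,\dots,r'\}$ such that $w'_j=\sum_{u(i)=j}w_i$ for all $j$.

Let $X$ be a set, a simplicial set, or a separated algebraic space of finite type over $k$. Put $X^w=X^r$, where $r$ is the length of $w$. A morphism $u$ gives a map $u^*:X^{w'}\to X^w$, namely $(x_j)_j\mapsto(x_{u(i)})_i$. We also have maps
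\[
\sigma_w:X^w\longrightarrow X^n\longrightarrow\Sym^nX,\qquad (x_i)\longmapsto\sum_iw_ix_i,
\]
where the first arrow repeats the $i$th coordinate $w_i$ times. They satisfy $\sigma_wu^*=\sigma_{w'}$, since the two maps $X^{w'}\to X^n$ differ by a permutation. So the $\sigma_w$ define an augmentation $B_\bullet X\to\Sym^nX$ of the usual bar construction
\[
B_pX=\coprod_{w^0\to\cdots\to w^p}X^{w^p}.
\]
Here the faces delete an object of the chain, with the last face acting through $X^{w^p}\to X^{w^{p-1}}$, and the degeneracies insert identities.

\begin{lemma}\label{sets}
For a set $S$, every fibre of $B_\bullet S\to\Sym^nS$ is a contractible simplicial set.
\end{lemma}

\begin{proof}
The fibre over $c$ is the nerve of a category. Its objects are the pairs $(w,s)$ with $s\in S^w$ and $\sum w_is_i=c$, and its morphisms $(w,s)\to(w',s')$ are the $u:w\to w'$ with $s=u^*s'$. Write $c=\sum m_jt_j$ with the $t_j$ distinct and the $m_j$ positive. Given an object $(w,s)$, each $s_i$ equals $t_{u(i)}$ for exactly one index $u(i)$. Comparing multiplicities gives $m_j=\sum_{u(i)=j}w_i$. Thus $(m,t)$ is a terminal object.
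\end{proof}

For a pro-space $T$, we form $B_\bullet T\to\Sym^nT$ levelwise.

\begin{prop}\label{topres}
For every pro-space $T$, the augmentation $B_\bullet T\to\Sym^nT$ is a resolution.
\end{prop}

\begin{proof}
First let $T$ be a simplicial set. By Lemma~\ref{sets}, the map $B_\bullet(T_m)\to\Sym^n(T_m)$ is a weak equivalence for each $m$. Hence the diagonal of the bisimplicial set $B_\bullet T$, which is its homotopy colimit, maps to $\Sym^nT$ by a weak equivalence. (This also shows that $\Sym^n$ preserves weak equivalences of simplicial sets, so that the levelwise definition makes sense.) The general case follows from Lemma~\ref{formal}(ii).
\end{proof}

\section{Back to algebraic spaces}\label{alg}

Call an augmented simplicial algebraic space $Z_\bullet\to Y$ a \emph{finite resolution} if every $Z_p\to Y$ is finite and if, for each geometric point $y$ of $Y$, the simplicial set $Z_\bullet(y)$ of lifts of $y$ is contractible.

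\begin{lemma}\label{descent}
If $Z_\bullet\to Y$ is a finite resolution, then $(Z_\bullet)_{et}\to Y_{et}$ is a resolution.
\end{lemma}

\begin{proof}
Let $K$ be $d$-truncated, and let $F^p$ be the direct image on $Y$ of $K_{Z_p}$, so that
\[
F^p(V)=\Map\bigl((Z_p\times_YV)_{et},K\bigr).
\]
We show that $K_Y\to\Tot F^\bullet$ is an equivalence of sheaves; the lemma follows on taking global sections. Both sheaves are $d$-truncated, so it is enough to look at the stalk at a geometric point $y$.

Evaluation at the lifts of $y$ gives a cosimplicial map $F^\bullet_y\to K^{Z_\bullet(y)}$. It is an equivalence in each degree, by the usual computation of a finite direct image (VIII.5.5 of~\cite{SGA4}), which we recall. The scheme $Z_p\times_Y\Spec\mathcal O^{sh}_{Y,y}$ is finite over a strictly henselian ring, so it is the disjoint union of the strict localisations of $Z_p$ at the points $z\in Z_p(y)$. This decomposition spreads out to $Z_p\times_YV$ for all small enough affine \'etale neighbourhoods $V$ of $y$. As $V$ shrinks, the piece containing $z$ runs through a cofinal system of \'etale neighbourhoods of $z$. Therefore $F^p_y$ is the product of the stalks of $K_{Z_p}$ at the points $z$, and each of these is $K$.

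By~\eqref{tot}, taking the stalk commutes with $\Tot$. The map on stalks is thus the inclusion of constant maps
\[
K\longrightarrow\Tot K^{Z_\bullet(y)}=\Map(|Z_\bullet(y)|,K).
\]
This is an equivalence because $Z_\bullet(y)$ is contractible.
\end{proof}

\begin{prop}\label{algres}
For $X$ separated and of finite type over $k$, the augmentation $(B_\bullet X)_{et}\to(\Sym^nX)_{et}$ is a resolution.
\end{prop}

\begin{proof}
Each $\sigma_w$ is a closed immersion followed by a finite map, and $W_n$ is a finite category. So each $B_pX$ is finite over $\Sym^nX$. By~\eqref{points}, the augmentation is given on $\Omega$-points by $B_\bullet(X(\Omega))\to\Sym^n(X(\Omega))$, whose fibres are contractible by Lemma~\ref{sets}. Now apply Lemma~\ref{descent}.
\end{proof}

\section{Whitehead and K\"unneth}\label{kun}

It remains to compare the terms of our two resolutions, a question in which symmetric powers no longer appear.

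\begin{prop}\label{kunneth}
For proper algebraic spaces $X$ and $Y$ over $k$, the map $(X\times Y)_{et}\to X_{et}\times Y_{et}$ is a weak equivalence.
\end{prop}

For schemes and after profinite completion, this is Theorem 5.3 of~\cite{Chough}, as completed in~\cite{Haine}. We derive it instead from the following classical results.

\begin{thm}\label{classical}
\leavevmode
\begin{enumerate}
\item[(i)] \textup{(9.3, 10.7, 10.8 and 11.1 of~\cite{AM}.)} For a pointed connected normal noetherian scheme $Z$, the pro-homotopy type $Z_{et}$ is profinite, that is, represented by spaces with finite homotopy groups. Its fundamental group and its cohomology with finite local coefficients are the \'etale fundamental group and the \'etale cohomology of $Z$.
\item[(ii)] \textup{(4.3 of~\cite{AM}.)} A map of pointed connected profinite pro-homotopy types is a weak equivalence if it induces isomorphisms on $\pi_1$ and on cohomology with coefficients in every local system of finite abelian groups.
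\item[(iii)] \textup{(X.1.7 of~\cite{SGA1} and XVII.5.4.3 of~\cite{SGA4}.)} Let $X$ and $Y$ be connected proper schemes over an algebraically closed field. Then $\pi_1(X\times Y)\cong\pi_1X\times\pi_1Y$. If $L$ and $L'$ are local systems of finite rank on $X$ and $Y$ over a finite field $F$ of any characteristic, then the external cup product is an isomorphism
\[
H^*(X,L)\otimes_FH^*(Y,L')\cong H^*(X\times Y,L\boxtimes L').
\]
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Proposition~\ref{kunneth}]
The extension $\overline k/k$ is purely inseparable, so base change along it does not alter \'etale sites (tag 05ZG of~\cite{Stacks}). We may therefore take $k$ algebraically closed.

Suppose first that $X$ and $Y$ are normal schemes. Passing to components, we may assume them connected, and we choose base points. Then $X\times Y$ is also normal and connected. By Theorem~\ref{classical}, our map is a map of profinite pro-homotopy types which is an isomorphism on $\pi_1$, and we need only compare cohomology with coefficients in a finite module $M$.

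The action on $M$ factors through $G\times H$, for finite quotients $G$ of $\pi_1X$ and $H$ of $\pi_1Y$. By the five lemma we may assume that $M$ is killed by a prime $\ell$. We may also extend scalars to a finite field $F\supset\mathbb F_\ell$ which is a splitting field for $G$ and $H$, as this replaces $M$ by a direct sum of copies of itself. Every simple $F[G\times H]$-module is then an external tensor product, so by the five lemma again we may take $M=L\boxtimes L'$. Now the external cup product identifies the cohomology of both sides with $H^*(X,L)\otimes_FH^*(Y,L')$. For $(X\times Y)_{et}$ this is Theorem~\ref{classical}(iii). For $X_{et}\times Y_{et}$ it is the topological K\"unneth formula applied levelwise, which is valid because a connected space with finite homotopy groups has the homotopy type of a CW complex with finite skeleta. Our map commutes with the projections to $X_{et}$ and $Y_{et}$, so it respects these identifications. This proves the case of normal schemes.

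In general, $X$ has a finite resolution $X_\bullet\to X$ by normal proper schemes. Indeed, any separated algebraic space of finite type over $k$ receives a finite surjection from a scheme (tag 09YC of~\cite{Stacks}), which we may replace by the normalisation of its reduction. Now follow the standard construction of hypercovers in 6.2.5 of~\cite{Hodge}. Let $X_0$ be such a cover of $X$. Given $X_0,\dots,X_p$, the degree $p+1$ term of their coskeleton over $X$ is finite over $X$. Choose such a cover of it, and form $X_{p+1}$ by adjoining the copies of earlier covers required by the degeneracies. Finite surjections are surjective on geometric points. So in each $X_\bullet(x)$ every map from the boundary of a simplex extends over the simplex, and $X_\bullet(x)$ is contractible.

The base change $X_\bullet\times Y\to X\times Y$ is also a finite resolution. By Lemmas~\ref{descent} and~\ref{formal}(iii), both
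\[
(X_\bullet\times Y)_{et}\to(X\times Y)_{et}\qquad\text{and}\qquad(X_\bullet)_{et}\times Y_{et}\to X_{et}\times Y_{et}
\]
are resolutions. Lemma~\ref{formal}(i) thus reduces the proposition for $(X,Y)$ to the proposition for the pairs $(X_p,Y)$. The same reduction in the second variable brings us to the case already treated.
\end{proof}

\section{Comparing the two resolutions}\label{end}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $A_\bullet=(B_\bullet X)_{et}$. The projections give maps $(X^w)_{et}\to(X_{et})^w$, natural in $w$, and hence a simplicial map $\kappa:A_\bullet\to B_\bullet(X_{et})$. It is a weak equivalence in each degree, by Proposition~\ref{kunneth}, Lemma~\ref{formal}(iii) and induction on the length of $w$. By Propositions~\ref{algres} and~\ref{topres}, the two augmentations
\[
a:A_\bullet\to(\Sym^nX)_{et},\qquad b:A_\bullet\xrightarrow{\ \kappa\ }B_\bullet(X_{et})\to\Sym^n(X_{et})
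\]
are therefore both resolutions. In other words, for every truncated $K$ we have equivalences
\[
\Map\bigl((\Sym^nX)_{et},K\bigr)\xrightarrow{\ a^*\ }\Tot\Map(A_\bullet,K)\xleftarrow{\ b^*\ }\Map\bigl(\Sym^n(X_{et}),K\bigr).
\]
Taking limits, the same holds with $K$ replaced by the Postnikov tower of any pro-space. Hence there is a map
\[
\theta:\Sym^n(X_{et})\to(\Sym^nX)_{et}^\natural\quad\text{together with a homotopy}\quad\theta b\simeq a,
\]
and these data are unique up to contractible choice. This is the compatibility asked for in section~\ref{defs}. On the summand $w=(1,\dots,1)$ of $A_0$ it says that $\theta$ carries the topological quotient map to the algebraic one, and the other summands account for the diagonals. The map $\theta$ is natural in $X$ because $a$ and $b$ are. Finally, $b^*\theta^*\simeq a^*$, so $\theta^*$ is an equivalence for every truncated $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stab}]
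The functor $W_n\to W_{n+1}$, $w\mapsto(w,1)$, together with the maps $X^w\to X^{(w,1)}$ that append $x$, gives a map of bar constructions lying over $\alpha_n$. Since $(\Spec k)_{et}$ is a point, $x$ is also a base point of $X_{et}$. The same recipe therefore applies to $X_{et}$, compatibly with $\kappa$. It follows that the two composites $\Sym^n(X_{et})\to(\Sym^{n+1}X)^\natural_{et}$ have the same image under the equivalence $b^*$, so they are homotopic.
\end{proof}

\section{Appendix: Removing the Postnikov tower}

A reader who works up to weak equivalence throughout needs nothing further. For the literal form of Theorems~\ref{main} and~\ref{stab}, we lift $\theta$ and the homotopy just constructed along $P\to P^\natural$. This is a standard finite-dimensionality argument, in the spirit of section 12 of~\cite{AM}.

Say that a pro-space $T$ has \emph{dimension at most $N$} if for every $\alpha$, some transition map $T_\beta\to T_\alpha$ factors in the homotopy category through a simplicial set of dimension at most $N$. In that case $\Sym^nT$ has dimension at most $nN$.

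\begin{prop}\label{dim}
\leavevmode
\begin{enumerate}
\item[(i)] If $T$ has finite dimension, then $\Map(T,P)\to\Map(T,P^\natural)=\Map(T^\natural,P^\natural)$ is an equivalence for every pro-space $P$.
\item[(ii)] If $Z$ is separated and of finite type over $k$, then $Z_{et}$ has finite dimension.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Taking limits, we may assume that $P$ is a space. Let $T$ have dimension at most $N$. For a simplicial set $D$ of dimension at most $N$, the map $\Map(D,P)\to\Map(D,\tau_{\le d}P)$ is $(d-N)$-connected. The same then holds with $T$ in place of $D$: a relative homotopy class in that range comes from some $T_\alpha$, and it dies on passing to the corresponding $T_\beta$. The connectivity tends to infinity with $d$, so $\Map(T,P)\simeq\lim_d\Map(T,\tau_{\le d}P)$.

(ii) Let $e=\dim Z$ and $N=2e+2$. The \'etale cohomological dimension of a noetherian algebraic space, for arbitrary abelian sheaves, is at most its Krull dimension plus the supremum of the corresponding cohomological dimensions of its residue fields (Corollary 3.29 of~\cite{CM}). A field of transcendence degree at most $e$ over $k$ has strict cohomological dimension at most $e+1$ (I.3.2 and II.4.2 of~\cite{Serre}). So every object of the \'etale site of $Z$ has cohomological dimension at most $N$. Under such a uniform bound, every hypercomplete sheaf of spaces is the limit of its Postnikov tower (Theorem 1.37 in section 2 of~\cite{MV}).

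Write $Z_{et}=\{T_\alpha\}$. The projection $Z_{et}\to T_\alpha$ is a global section of $(T_\alpha)_Z$. Let $E$ be the fibre of $(\sk_NT_\alpha)_Z\to(T_\alpha)_Z$ over this section. The stalks of $E$ are $(N-1)$-connected, so $\tau_{\le N-1}E$ is the final sheaf. For $j\ge N$, the obstruction to lifting a global section of $\tau_{\le j-1}E$ to $\tau_{\le j}E$ lies in $H^{j+1}$ of $Z$ with coefficients in an abelian sheaf (7.2.2.28 of~\cite{HTT}), and this group is zero. Hence $E=\lim_j\tau_{\le j}E$ has a global section. This says that $Z_{et}\to T_\alpha$ factors up to homotopy through $\sk_NT_\alpha$, and therefore so does some $T_\beta\to T_\alpha$.
\end{proof}

By (ii), both $\Sym^n(X_{et})$ and $(\Sym^nX)_{et}$ have finite dimension. By (i), the functor $T\mapsto T^\natural$ is fully faithful on such pro-spaces. So $\theta$ lifts uniquely to a map $\Sym^n(X_{et})\to(\Sym^nX)_{et}$, and the square of Theorem~\ref{stab} commutes as stated. Moreover, the lift is an equivalence of pro-spaces, and in particular an isomorphism of pro-homotopy types.

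\end{document}
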